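\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathbf J}
\newcommand{\dd}{\mathbf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Global smooth solutions of the collisionless electromagnetic gyrokinetic equations with finite Debye length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear gyrokinetic equations are the standard description of turbulence in strongly magnetized plasmas. Without collisions and in three space dimensions, it has not been known whether their solutions stay smooth. We prove that they do, for data of any size, provided that the Debye length is kept in the Poisson equation and that there is no mirror force. The result covers several species, all three electromagnetic potentials, magnetic shear, curvature drifts, and density and temperature gradients. The proof combines the free energy balance, elliptic regularity across the magnetic field and a kinetic averaging lemma along it.
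\end{abstract}

\noindent\textbf{Key words:} Gyrokinetic equations; Plasma turbulence; Global regularity; Kinetic averaging lemma.\\[1mm]
\noindent\textbf{Mathematics Subject Classification:} 35Q83, 35B65, 82D10

\section{Introduction}

Low frequency fluctuations of a strongly magnetized plasma around a Maxwellian obey the gyrokinetic equations of Frieman and Chen \cite{FC,SH,Howes}. These are posed in a thin tube around a magnetic field line. We denote by $x\in\T^2=(\R/2\pi\Z)^2$ the position across the field and by $z\in\R$ the position along it. A particle is labelled by $\xi=(s,v,w)\in\Xi$, where $s$ runs over finitely many species, $v\in\R$ is the parallel velocity and $w>0$ is the perpendicular speed. The equilibrium defines on $\Xi$ the finite measure
\[
d\mu=\gamma_s\,e^{-(v^2+w^2)/2v_s^2}\,w\,dw\,dv=d\mu_v\,dv,\qquad \gamma_s,\ v_s>0 .
\]
The operators $\nabla$ and $\nabla^\perp=(-\partial_2,\partial_1)$ act on $x$ only, and a hat denotes the Fourier coefficient in $x$ of index $k\in\Z^2$.

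The unknowns are the perturbation $g(t,x,z,\xi)$ of the gyrocenter distribution, normalized by the Maxwellian, and the potentials $\Phi(t,x,z)=(\phi,A_\parallel,A_\perp)$. In the absence of collisions and of mirror force they solve
\begin{equation}\label{model}
\left\{\begin{array}{ll}
\partial_t g+v\,\partial_z h+(\dd+\nabla^\perp\chi)\cdot\nabla h+\dd_*\cdot\nabla\chi=0,&\quad(a)\\[2mm]
h=g+\chi,\qquad \hat\chi=\J\cdot\hat\Phi,&\quad(b)\\[2mm]
\displaystyle E\,\hat\Phi=\int_\Xi \J\,\hat h\,d\mu\quad(k\neq0),\qquad \hat\Phi=0\quad(k=0),&\quad(c)
\end{array}\right.
\end{equation}
with the notations
\[
\J=(J_0,\,-\sigma vJ_0,\,-\sigma wJ_1),\qquad
E=\mathrm{diag}\big(\lambda^2|k|_z^2+\kappa,\,-|k|_z^2,\,-|k|_z^2\big).
\]
Here $|k|_z=|\Theta(z)k|$, where the smooth invertible matrix $\Theta(z)$ describes the cross section of the tube. The Bessel functions $J_0,J_1$ are evaluated at $\varrho_sw|k|_z$, and $\varrho_s\in\R$ is the inverse cyclotron frequency. The magnetic drift $\dd(z,\xi)$ and the diamagnetic drift $\dd_*(z,\xi)$ take values in $\R^2$ and are polynomials in $(v,w)$ with coefficients smooth in $z$. The three rows of \eqref{model}-(c) are the Poisson equation and the two components of Amp\`ere's law. The constant $\sigma\geq0$ measures the magnetic coupling; $\sigma=0$ is the electrostatic case. We assume
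\begin{equation}\label{hyp}
\lambda>0,\qquad \kappa=\kappa_0+\mu(\Xi)\quad\text{or}\quad\kappa=\kappa_0+\int_\Xi J_0^2\,d\mu,
\end{equation}
where $\kappa_0\geq0$ accounts for a possible Boltzmann species.

\begin{rem}
The first value of $\kappa$ gives the gyrokinetic Poisson equation, with $\lambda$ the normalized Debye length \cite{SH}. The second one gives, for $\sigma=0$,
$(\lambda^2|k|_z^2+\kappa_0)\hat\phi=\int J_0\hat g\,d\mu$.
This is the quasi-neutrality equation with long wavelength polarization, in which $\lambda$ is a Larmor radius. Drift-kinetic species correspond to $\varrho_s=0$.
\end{rem}

Little is known about the Cauchy problem. Hauray and Nouri \cite{HN} point out that the well-posedness of quasi-neutral gyrokinetic models is open, and prove global existence for a two-dimensional model with collisions. Giorgi and Hauray \cite{GH} prove well-posedness of a two-dimensional collisionless model with finite Debye length. Three-dimensional models are derived in \cite{HK,GHN}, stationary solutions are built in \cite{GHN}, and Besse \cite{Besse} obtains local classical solutions for a water-bag reduction. For the fluid counterpart, the three-dimensional Hasegawa--Mima system, global regularity is open; global well-posedness is known once the equations are modified \cite{CFT} or dissipation is added \cite{CGT}. We know of no global regularity theorem for large data of a three-dimensional collisionless gyrokinetic or drift-kinetic system of the form \eqref{model}, even an electrostatic one.

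Our starting point is the treatment of a hybrid Vlasov model with Hall effect by Charles, Despr\'es, Perthame and Sentis \cite{CDPS}. Their idea is to stop short of the quasi-neutral limit. With $\lambda>0$ the potential solves an elliptic equation whose source is controlled by the energy, and an averaging lemma supplies the remaining compactness. They build approximate solutions by freezing a field in a way that respects the energy law. We carry this scheme over to \eqref{model}. Two new difficulties appear: the Debye term gives no regularity in $z$, and the averaging lemma must now yield bounds on all derivatives instead of compactness.

\paragraph{Boundary conditions}
We use the twisted periodicity condition of flux tubes \cite{BCH},
\begin{equation}\label{BC}
g(t,x,z+2\pi,\xi)=g(t,\Sigma x,z,\xi),\qquad \Sigma\in SL_2(\Z).
\end{equation}
The coefficients are compatible with it: $|\Sigma^Tk|_{z+2\pi}=|k|_z$ and $\Sigma\,\dd(z+2\pi)=\dd(z)$, and likewise for $\dd_*$. A uniform field corresponds to $\Sigma=\Theta=I$ and $\dd=0$. A sheared slab corresponds to $|k|_z^2=(k_1+\hat szk_2)^2+k_2^2$ with $2\pi\hat s\in\Z$.

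All norms are taken over $\Omega=\T^2\times[0,2\pi)$, and $\Xi$ always carries the measure $\mu$. Let $\cX$ be the Fr\'echet space of functions that satisfy \eqref{BC} and whose derivatives of all orders in $(x,z)$ belong to $L^p(\Omega\times\Xi)$ for all $p<\infty$. It is an algebra, and it contains $e^{N\jx}$ for every $N$, where $\jx=1+|v|+w$.

\begin{theo}[Global regularity]\label{main}
Assume \eqref{hyp}. For every real $g^{in}\in\cX$, the system \eqref{model}, \eqref{BC} has a unique solution
\[
g\in C^1([0,\infty);\cX),\qquad g(0)=g^{in}.
\]
The potentials $\Phi$ are $C^\infty$ in $(t,x,z)$. If $g^{in}$ is $C^\infty$ in $(x,z,v,w)$, then $g$ is $C^\infty$ in $(t,x,z,v,w)$. Moreover, $g$ is the only weak solution with this initial datum that satisfies the free energy inequality.
\end{theo}

Section \ref{sec:prel} contains the free energy balance and a change of unknown that removes the term $v\,\partial_z\chi$. Existence is proved in Section \ref{sec:proof}, where the central step is Proposition \ref{critical}. Weak solutions and uniqueness are treated in Section \ref{sec:weak}, and the approximate solutions are constructed in Section \ref{sec:approx}. The linear tools are gathered in four appendices.

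\section{Preliminaries}\label{sec:prel}

Unless stated otherwise, $C$ denotes constants that depend only on the coefficients of \eqref{model} and on the indices of the norms. We shall also need the linear equation
\begin{equation}\label{lin}
\partial_tg+v\,\partial_zh+(\dd+u)\cdot\nabla h+\dd_*\cdot\nabla\chi=0,
\end{equation}
coupled with \eqref{model}-(b),(c). Here $u=\nabla^\perp\chi^\circ$, where $\chi^\circ(t)$ is the potential generated by a given real function $g^\circ(t)\in\cX$.

\subsection{The free energy balance}

Let $\Gamma=\int\J\otimes\J\,d\mu$, a real symmetric matrix bounded uniformly in $(k,z)$. The field equations read
\begin{equation}\label{fieldg}
(E-\Gamma)\hat\Phi=\int\J\hat g\,d\mu .
\end{equation}
By \eqref{hyp}, the first diagonal entry of $E-\Gamma$ is positive. The complementary $2\times2$ block is negative definite. Hence $E-\Gamma$ is invertible, and its inverse is $O(|k|^{-2})$ because $\Gamma$ is bounded. The map $g\mapsto\chi$ is therefore well defined and symmetric on $L^2$, and
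\begin{equation}\label{chiL2}
\|\chi(\cdot,z,\xi)\|_{H^2(\T^2)}\leq C\jx\,\|g(\cdot,z,\cdot)\|_{L^2(\T^2\times\Xi)} .
\end{equation}

\begin{prop}[Free energy]\label{energy}
The quantity $W(g)=\frac12\int_{\Omega\times\Xi}gh$ is equivalent to $\|g\|_{L^2}^2$ and to $\|h\|_{L^2}^2$. Real solutions of \eqref{lin} with values in $\cX$ satisfy
\begin{equation}\label{balance}
\frac{d}{dt}W(g)=-\int_{\Omega\times\Xi}h\,\dd_*\cdot\nabla\chi\ \leq\ CW(g),
\end{equation}
with $C$ independent of $u$.
\end{prop}

\begin{proof}
For $k\neq0$, equation \eqref{model}-(c) gives $(\lambda^2|k|_z^2+\kappa)^2|\hat\phi|^2\leq\kappa\int|\hat h|^2d\mu$, and so
\begin{equation}\label{coercive}
\int\hat g\,\overline{\hat h}\,d\mu=\int|\hat h|^2d\mu-\overline{\hat\Phi}\cdot E\hat\Phi
\ \geq\ \frac{\lambda^2|k|_z^2}{\lambda^2|k|_z^2+\kappa}\int|\hat h|^2d\mu .
\end{equation}
For $k=0$ we have $\hat g=\hat h$. Also $\|\chi\|_{L^2}\leq C\min(\|g\|_{L^2},\|h\|_{L^2})$ by \eqref{chiL2} and \eqref{model}-(c). This proves the equivalences. By symmetry, $\frac d{dt}W=\int h\,\partial_tg$. The transport terms do not contribute, since $\dd+u$ is divergence free and $\int h^2dx$ is periodic in $z$. The last term is bounded by \eqref{chiL2}.
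\end{proof}

\subsection{Removing the parallel force}

The term $v\,\partial_z\chi$ loses a derivative, and prevents us from estimating $g$ along characteristics. We remove it by an expansion in the modes of Van Kampen and Case \cite{VK,Case}. For electrostatic drift-kinetic and gyrokinetic equations this use of the expansion is due to Heninger and Morrison \cite{HM}. We need a matrix version, with $L^p$ bounds.

For a function $f$ on $\Xi$ and $c\notin\R$, set
\[
[f](v)=\int f\,d\mu_v,\qquad \cC f(c)=\int_\R\frac{[f](v)}{v-c}\,dv .
\]
Superscripts $\pm$ denote boundary values at $c=v\pm i0$, so that $\cC^+f-\cC^-f=2\pi i[f]$. For $k\neq0$, the dielectric matrix is
\begin{equation}\label{defD}
D(c)=E+c\,\cC(\J\otimes\J)(c)=E-\Gamma+\cC(v\,\J\otimes\J)(c).
\end{equation}
Lemma \ref{dielectric} in Appendix \ref{ap:D} shows that $D$ is invertible up to the real axis, and that $\J$ and $D^{-1}$ are Fourier multipliers of order $0$ and $-2$. We define the complex valued unknown $G=\cT g$ by
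\begin{equation}\label{defT}
\hat G=\hat g-v\,\J\cdot(D^+)^{-1}\cC^+(\J\hat g)\quad(k\neq0),\qquad \hat G=\hat g\quad(k=0).
\end{equation}
This transformation is local in $z$. It preserves \eqref{BC}, because it depends on $(k,z)$ only through $|k|_z$.

\begin{prop}[Change of unknown]\label{transform}
The map $\cT$ is an isomorphism of the complexified space $\cX$, and
\begin{equation}\label{identities}
\cT(vh)=vG,\qquad \hat\Phi=\int(D^-)^{-1}\J\,\hat G\,d\mu .
\end{equation}
Write $G=g+Sg$ and $h=G+PG$. Let $\mathcal S$ be $S$, $P$ or the map $G\mapsto\chi$, and let $\mathcal S^{(n)}$ be its $n$-th derivative in $z$. For $m\in\Z$, $q\in\{\frac43,2,4\}$, $2\leq p<\infty$ and $N\geq0$,
\begin{equation}\label{smoothing}
\|e^{N\jx}\mathcal S^{(n)}f\|_{L^p(\Xi;W^{m+2-n,q}(\T^2))}\leq C\,\|e^{-N\jx}f\|_{L^p(\Xi;W^{m,q}(\T^2))},
\end{equation}
uniformly in $z\in[0,2\pi]$ and locally uniformly in $p$.
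\end{prop}

\begin{proof}
Fix $k\neq0$ and $z$, and omit the hats. Let $Q$ be a $\mathbb C^3$-valued function in the Hardy class $H^2$ of both half-planes. Such a function is the Cauchy integral of its jump, and $D^{\pm1}Q$ is in the same class. Suppose that $g,G\in L^2(\Xi)$ are related by $g=G+v\J\cdot Q^+$. Since $D^+-D^-=2\pi i\,v[\J\otimes\J]$, we have
\[
2\pi i[\J g]-(D^+Q^+-D^-Q^-)=2\pi i[\J G]-D^-(Q^+-Q^-).
\]
The left side vanishes exactly when $Q=D^{-1}\cC(\J g)$. The right side vanishes exactly when $Q=\cC((D^-)^{-1}\J G)$. Hence \eqref{defT} is equivalent to
\begin{equation}\label{invT}
g=G+v\,\J\cdot\cC^+\big((D^-)^{-1}\J G\big),
\end{equation}
and then $\cC(\J g)=D\,\cC((D^-)^{-1}\J G)$. We multiply this by $-c$ and let $c\to i\infty$. In view of \eqref{fieldg}, this gives the formula for $\hat\Phi$. Next, \eqref{fieldg} and \eqref{defD} give
\[
\cC(\J vh)=\int\J g\,d\mu+c\,\cC(\J g)+\cC(v\J\otimes\J)\Phi=D\Phi+c\,\cC(\J g).
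\]
Thus $\cT(vh)=vh-v\J\cdot\Phi-v^2\J\cdot(D^+)^{-1}\cC^+(\J g)=vG$.

By \eqref{defT}, \eqref{identities}, \eqref{invT} and Lemma \ref{dielectric}, $\mathcal S^{(n)}f$ is a sum of terms $b\,\cC^+(b'f)$ and $b\int b'f\,d\mu$. Here $b(\xi)$ and $b'(\xi)$ are multipliers with norms of polynomial growth in $\xi$, whose orders add up to $n-2$. For every $N'$, the function $[e^{N'\jx}](v)$ is bounded and integrable. By H\"older's inequality, $f\mapsto[b'f]$ therefore maps the space on the right of \eqref{smoothing} to $L^p(\R;W^{m',q})$, where $m-m'$ is the order of $b'$. For the same reason, $b$ maps the latter space to the one on the left. In between, the Hilbert transform is bounded on $L^p(\R;L^q)$ for $1<p,q<\infty$ \cite{BCP}, locally uniformly in $p$. The terms $b\int b'f\,d\mu$ need only H\"older's inequality. This proves \eqref{smoothing}, and with it the continuity of $\cT^{\pm1}$ on $\cX$.
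\end{proof}

From now on, if $X$ is a space of functions on $\T^2$, then $\|f\|_X$ is a function of $(t,z,\xi)$. We compute it for $z\in[0,2\pi)$ and extend it periodically. Let $(\Delta_j)_{j\geq0}$ be the Littlewood--Paley blocks for the frequencies $k\neq0$. The formula for $\hat\Phi$ and Lemma \ref{dielectric} give
\begin{gather}
\|\partial_z^n\chi\|_{W^{m+2,q}}\leq C\jx^{n+1}\sum_{j\leq n}\int\jx^{n+1}\|\partial_z^jG\|_{W^{m+n-j,q}}\,d\mu,\label{chi1}\\
\|\Delta_j\nabla^2\chi\|_{L^\infty}\leq C\jx\int\jx\,\|\Delta_jG\|_{L^\infty}\,d\mu .\label{chi2}
\end{gather}

Applying $\cT$ and using \eqref{identities}, we see that \eqref{lin} is equivalent to
\begin{equation}\label{eqG}
\big(\partial_t+v\,\partial_z+(\dd+u)\cdot\nabla\big)G=\cR_uG,
\end{equation}
\[
\cR_uG=-(\dd+u)\cdot\nabla PG-S\,\mathrm{div}\big((\dd+u)h\big)+S^{(1)}(vh)-\cT(\dd_*\cdot\nabla\chi).
\]
The remainder contains no $z$-derivative of $G$, and it gains one derivative in $x$.

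\begin{prop}[Estimates on the remainder]\label{remainder}
Let $|u|_X=\sup_\xi e^{-\jx}\|u\|_X$. At each $(t,z)$, for $m\geq0$, $N\geq0$ and locally uniformly in $p\in[2,\infty)$,
\begin{gather}
\|\cR_uG\|_{L^p(\Xi;L^4)}\leq C(1+|u|_{H^1})\,\|G\|_{L^p(\Xi;L^2)},\label{R1}\\
\|e^{N\jx}\cR_uG\|_{L^p(\Xi;W^{m+1,4})}\leq C(1+|u|_{W^{m+1,4}})\,\|G\|_{L^p(\Xi;W^{m,4})}.\label{R2}
\end{gather}
\end{prop}

\begin{proof}
We apply \eqref{smoothing}, whose weights absorb the growth of all coefficients in $\xi$. The terms without $u$ map $W^{m,q}$ to $W^{m+1,q}$. For \eqref{R1}, both $u$ and $\nabla PG$ lie in $H^1\subset L^8$. Moreover $uh\in L^{4/3}$, so that $S\,\mathrm{div}(uh)\in W^{1,4/3}\subset L^4$. For \eqref{R2}, we use that $W^{m+1,4}$ is an algebra contained in $W^{m,\infty}$.
\end{proof}

\subsection{Physical considerations}

The gain of two derivatives in \eqref{smoothing} comes from Amp\`ere's law for $A_\parallel,A_\perp$ and from the Debye term for $\phi$. As in \cite{CDPS}, $\lambda$ may be arbitrarily small, but the bounds depend on it. We prove nothing for $\lambda=0$, which is the closure of \cite{HN}. The bounds also depend on the temperatures, so they do not extend to the cold ion model of Hasegawa and Mima.

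\begin{rem}[Trapped particles]
When the strength of the equilibrium field varies along the field lines, a mirror force appears. It does not commute with $\cT$, and this case is not covered by Theorem \ref{main}.
\end{rem}

\begin{rem}[Turbulent heating]
Gyrokinetic turbulence is described as a cascade of $W$ to small scales in phase space \cite{Sch}. By Theorem \ref{main}, the balance \eqref{balance} holds for all times. Thus, for $\lambda>0$ and smooth data, the cascade cannot dissipate free energy in finite time without collisions.
\end{rem}

\section{Proof of the regularity theorem}\label{sec:proof}

Fix $T>0$ and $g^{in}\in\cX$. For $0<\ep\leq1$, let $g^\ep$ solve \eqref{lin} with
\begin{equation}\label{delay}
u(t)=\nabla^\perp\chi^\ep(t-\ep),\qquad g^\ep(0)=g^{in},
\end{equation}
where all functions are extended by zero for $t<0$. We show in Section \ref{sec:approx} that $g^\ep$ exists, and is continuous and piecewise $C^1$ with values in $\cX$. All the norms below are therefore finite, and our task is to bound them independently of $\ep$.

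We drop the index $\ep$. The letter $K\geq1$ denotes constants that may depend on $g^{in}$ and $T$, but not on $\ep$. We write $\|\cdot\|_p$ for the norm of $L^p(\T\times\Xi)$, where $\T=\R/2\pi\Z$, and for functions of $z$ we set
\[
\|V\|_*=\sup_{\ell\geq2}\ \ell^{-1/2}\|V\|_{L^\ell(\T)} .
\]
For $2\leq p_1<p_2$, H\"older's inequality and the finiteness of $\mu$ give
\begin{equation}\label{holder}
\big\|\,V\,\|y\|_{L^{p_1}(\Xi)}\big\|_{L^{p_1}(\T)}\leq C\Big(\frac1{p_1}-\frac1{p_2}\Big)^{-1/2}\|V\|_*\,\|y\|_{p_2}.
\end{equation}

We say that a family of functions $y(t,z,\xi)\geq0$ is \emph{controlled} if
\[
y^*(z,\xi)=\sup_{0\leq t\leq T}y(t,z+vt,\xi)\quad\text{satisfies}\quad\|y^*\|_p\leq K_p\quad\text{for all }p<\infty .
\]
Domination by a free wave in this manner is Tartar's device for one-dimensional kinetic models \cite{Tartar}.

\subsection{A priori bounds}

We apply the averaging lemma to the scalar function $\|G\|_{L^2(\T^2)}$, which does not see the transport in $x$. The lemma gives half a derivative in $z$, which just fails to bound the field. The resulting logarithmic loss turns out to be exactly affordable.

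\begin{prop}[Bounds derived from the free energy]\label{critical}
The function $a=\|G\|_{L^2(\T^2)}$ is controlled.
\end{prop}

\begin{proof}
By Propositions \ref{energy} and \ref{transform}, $\|a(t)\|_2\leq M$ on $[0,T]$, with $M\geq1$ independent of $\ep$. Set
\[
r=\|\cR_uG\|_{L^2(\T^2)},\qquad U=\int\jx\,a\,d\mu,\qquad V(t,z)=1+U(t-\ep,z).
\]
From \eqref{eqG}, \eqref{chi1} and \eqref{R1} we get
\begin{equation}\label{scalar}
|(\partial_t+v\partial_z)a|\leq r,\qquad \|r\|_{L^p(\Xi)}\leq C\,V\,\|a\|_{L^p(\Xi)} .
\end{equation}
We integrate along the lines $z+vt$, use \eqref{holder}, and apply Lemma \ref{gronwall} of Appendix \ref{ap:gronwall}. For $t_0\leq t$ and $p\geq2$ this yields
\begin{equation}\label{loss}
\|a(t)\|_p\leq C\,\|a(t_0)\|_{2p}\,\exp\Big(C\Big(\int_{t_0}^t\|V\|_*\Big)^2\Big).
\end{equation}

We claim that there is $\tau\in(0,1]$, depending only on $M$ and the coefficients, with the following property. If $\int_0^{t_0}\|U\|_*$ is bounded uniformly in $\ep$, then so is $\int_0^{t_1}\|U\|_*$, where $t_1=\min(t_0+\tau,T)$.

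Under this hypothesis, \eqref{loss} on $[0,t_0]$ gives $\|a(t_0)\|_8\leq K$. Put $\cN=\int_{t_0}^{t_1}\|V\|_*$ and $\rho=\int a^2d\mu$. For $t\in[t_0,t_1]$, inequality \eqref{loss} with $p=4$ gives
\[
\|\rho(t)\|_{L^1(\T)}\leq M^2,\qquad\|\rho(t)\|_{L^2(\T)}\leq Ke^{C\cN^2}.
\]
With the choice $\ell=2+\ln K+\cN^2$ we obtain
\[
\int_\T V\rho\,dz\leq\sqrt\ell\,\|V\|_*\,\|\rho\|_{L^1}^{1-2/\ell}\|\rho\|_{L^2}^{2/\ell}\leq CM^2(K+\cN)\,\|V\|_* ,
\]
where $C$ does not depend on $K$. Let $\bar a(z,\xi)=\sup_{t_0\leq t\leq t_1}a(t,z+vt,\xi)$. We integrate $(\partial_t+v\partial_z)a^2\leq2ar$ along lines and use \eqref{scalar} with $p=2$:
\[
\|\bar a\|_2^2\leq M^2+C\int_{t_0}^{t_1}\!\!\int_\T V\rho\,dz\,dt\leq CM^2(K+\cN)^2 .
\]
On $[t_0,t_1]$ we have $U(t,z)\leq\int\jx\,\bar a(z-vt,\xi)\,d\mu$. The averaging lemma (Lemma \ref{averaging} in Appendix \ref{ap:kal}) then gives
\[
\int_{t_0}^{t_1}\|U\|_*\,dt\leq C\sqrt\tau\,\|\bar a\|_2\leq CM\sqrt\tau\,(K+\cN).
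\]
On the other hand, $\cN\leq K+\int_{t_0}^{t_1}\|U\|_*$ by the definition of $V$. The claim follows if $CM\sqrt\tau\leq\frac12$.

After finitely many steps we reach $\int_0^T\|V\|_*\leq K$. By \eqref{loss}, $\sup_t\|a(t)\|_p\leq K_p$ for all $p$. Then \eqref{scalar} and \eqref{holder} give $\int_0^T\|r\|_p\,dt\leq K_p$, and hence $\|a^*\|_p\leq K_p$.
\end{proof}

\subsection{Propagation of regularity}

We call a family $V(t,z)\geq0$ \emph{admissible} if, for every integer $n\geq1$,
\[
\int_0^T\|V^n\|_*\,dt+\sup_{z,v}\int_0^TV^n(t,z+vt)\,dt+\sup_{t\leq T}\int_\T V^n\,dz\leq K_n .
\]
Sums, products and time delays of admissible families are admissible. In what follows $V$ denotes an admissible family, which may change from line to line. We shall use two facts.
\begin{itemize}
\item[(A)] If $y$ is controlled, then $\|e^{N\jx}y\|_{L^p(\Xi)}$ is admissible for all $N\geq0$ and $1\leq p<\infty$.

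Indeed, its $n$-th power is at most $C\int(e^{N\jx}y^*)^{np}(z-vt,\xi)\,d\mu+C$, and Lemma \ref{averaging} applies.

\item[(B)] Let $f$, $F$, $X$ and $L$ be as in Lemma \ref{transport} of Appendix \ref{ap:transport}, with $f(0)\in\cX$ independent of $\ep$. If $L\leq\jx V$ and $\int_0^T\|\,\|F\|_X\|_p\,dt\leq K_p$ for all $p$, then $\|f\|_X$ is controlled.

Indeed, the factor $\Lambda$ in that lemma is at most $e^{K\jx}$, which belongs to every $L^p(\Xi)$.
\end{itemize}

\begin{prop}[Regularity across the field]\label{perp}
For every $m\geq0$, $\|G\|_{W^{m,4}}$ is controlled.
\end{prop}

\begin{proof}
By Proposition \ref{critical}, (A) and \eqref{chi1}, $|u|_{H^1}$ is admissible. Then \eqref{R1} and (B) show that $\|G\|_{L^4}$ is controlled. In turn $|u|_{W^{1,4}}$ is admissible, and \eqref{R2} with $m=0$ gives
\begin{equation}\label{source}
\sup_{t\leq T}\big\|\,\|\cR_uG\|_{W^{1,4}}\big\|_p\leq K_p\qquad\text{for all }p<\infty .
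\end{equation}
Let $\cY$ be the space of log-H\"older functions of Appendix \ref{ap:transport}. Since $W^{1,4}\subset\cY\subset L^\infty$, we can use (B) with the source bound \eqref{source} three times.
\begin{itemize}
\item With $X=L^\infty$, we find that $\|G\|_{L^\infty}$ is controlled. By \eqref{chi2}, $\sup_j\|\Delta_j\nabla u\|_{L^\infty}\leq\jx V$.
\item With $X=\cY$, we then find that $\|G\|_\cY$ is controlled. By \eqref{chi2} and \eqref{dini}, $\|\nabla u\|_{L^\infty}\leq\jx V$.
\item With $X=W^{1,4}$, we then find that $\|G\|_{W^{1,4}}$ is controlled.
\end{itemize}
Finally, suppose that $\|G\|_{W^{m,4}}$ is controlled for some $m\geq1$. Then $\|u\|_{W^{m+1,4}}\leq\jx V$ by \eqref{chi1}. By \eqref{R2} and (B), $\|G\|_{W^{m+1,4}}$ is controlled.
\end{proof}

\begin{prop}[Regularity along the field]\label{parallel}
For all $n,m\geq0$, $\|\partial_z^nG\|_{W^{m,4}}$ is controlled.
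\end{prop}

\begin{proof}
The case $n=0$ is Proposition \ref{perp}. Assume the result for fewer than $n$ derivatives in $z$ and for all $m$. Fix $m\geq2$ and set $y=\|\partial_z^nG\|_{W^{m,4}}$. The function $\partial_z^nG$ solves the transport equation \eqref{eqG} with the right side replaced by
\[
F=\partial_z^n(\cR_uG)-\sum_{j=1}^n\binom nj\,\partial_z^j(\dd+u)\cdot\nabla\partial_z^{n-j}G .
\]
By \eqref{chi1}, $|\partial_z^ju|_{W^{m',4}}$ is admissible for $j<n$ and all $m'$, while
\[
|\partial_z^nu(t)|_{W^{m+1,4}}\leq V+C\|y(t-\ep)\|_{L^2(\Xi)} .
\]
Expand $F$ by the Leibniz rule. The only terms that contain $\partial_z^nG$ or $\partial_z^nu$ are
\[
\cR_u\partial_z^nG,\qquad(\cR_{\partial_z^nu}-\cR_0)G,\qquad\partial_z^nu\cdot\nabla G .
\]
We estimate the first two by \eqref{R2}, and the third by Proposition \ref{perp} and (A). In all the other terms, a derivative that falls on an operator costs one derivative in $x$, by \eqref{smoothing}, and this is allowed by the induction hypothesis. Hence, given $N$ and $p\geq2$, there is an admissible $V$ such that, for $p\leq p_1\leq2p$,
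\begin{equation}\label{Fbound}
\|e^{N\jx}F\|_{L^{p_1}(\Xi;W^{m,4})}\leq V\big(1+\|y(t)\|_{L^{p_1}(\Xi)}+\|y(t-\ep)\|_{L^{p_1}(\Xi)}\big).
\end{equation}
By Proposition \ref{perp}, Lemma \ref{transport} applies with $\Lambda\leq e^{K\jx}$. We take $N=K$ and set $\eta(t,p_1)=\sup_{t'\leq t}\|y(t')\|_{p_1}$. Then \eqref{holder} gives
\[
\eta(t,p_1)\leq K+C\Big(\frac1{p_1}-\frac1{p_2}\Big)^{-1/2}\int_0^t\|V(t')\|_*\,\eta(t',p_2)\,dt',\qquad p\leq p_1<p_2\leq2p .
\]
By Lemma \ref{gronwall}, $\eta(T,p)\leq K_p$. Since $p$ is arbitrary, \eqref{Fbound} and (B) show that $y$ is controlled.
\end{proof}

\subsection{Passing to the limit}

By Propositions \ref{transform} and \ref{parallel}, $g^\ep(t)$ is bounded in $\cX$, uniformly in $\ep$ and $t\leq T$. By \eqref{lin}, so is $\partial_tg^\ep$. Consequently $g^\ep$ solves \eqref{model}-(a) with the right side
\[
R^\ep=\nabla^\perp\big(\chi^\ep(t)-\chi^\ep(t-\ep)\big)\cdot\nabla h^\ep,\qquad\int_0^T\|R^\ep\|_{L^2(\Omega\times\Xi)}\,dt\leq K\ep .
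\]
Let $\delta g=g^\ep-g^{\ep'}$, and define $\delta h$, $\delta\chi$, $\delta R$ likewise. As in Proposition \ref{energy},
\[
\frac d{dt}W(\delta g)=\int\delta h\,\big(\delta R-\nabla^\perp\delta\chi\cdot\nabla h^{\ep'}-\dd_*\cdot\nabla\delta\chi\big).
\]
For any $\psi\in\cX$, estimate \eqref{chiL2} implies
\begin{equation}\label{bilinear}
\|\nabla^\perp\delta\chi\cdot\nabla\psi\|_{L^2(\Omega\times\Xi)}\leq C\,\|\delta g\|_{L^2(\Omega\times\Xi)}\,\|\jx\nabla\psi\|_{L^2(\Xi;L^\infty(\Omega))} .
\end{equation}
Gronwall's lemma now gives $\|\delta g(t)\|_{L^2}\leq K(\ep+\ep')$. By interpolation with the uniform bounds, $g^\ep$ converges in $C([0,T];\cX)$ for every $T$. The limit $g$ solves \eqref{model}.

The equation shows that $g$ is $C^\infty$ in time with values in $\cX$. Hence $\Phi$ is smooth, and $\chi$ is smooth in $(t,x,z,v,w)$. Since
\[
\big(\partial_t+v\partial_z+(\dd+\nabla^\perp\chi)\cdot\nabla\big)g=-v\,\partial_z\chi-(\dd+\dd_*)\cdot\nabla\chi ,
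\]
the method of characteristics shows that $g$ is smooth in all these variables when $g^{in}$ is. Only the uniqueness statements of Theorem \ref{main} remain, and they follow from the next section.

\section{Stability among weak solutions}\label{sec:weak}

A weak solution is a real, weakly continuous function $\tilde g:[0,T]\to L^2(\Omega\times\Xi)$ that satisfies \eqref{model}-(a) when tested against $C^1([0,T];\cX)$. Its fields are given by \eqref{fieldg}, and the nonlinear term makes sense by \eqref{bilinear}. The free energy inequality is
\begin{equation}\label{ineq}
W(\tilde g(t))\leq W(\tilde g(0))-\int_0^t\!\!\int\tilde h\,\dd_*\cdot\nabla\tilde\chi,\qquad0\leq t\leq T .
\end{equation}

\begin{prop}[Nonlinear stability]
Let $g\in C^1([0,T];\cX)$ solve \eqref{model}. There is a constant $K$, depending on $g$ and $T$, such that every weak solution satisfying \eqref{ineq} obeys
\[
\|\tilde g(t)-g(t)\|_{L^2}\leq K\,\|\tilde g(0)-g(0)\|_{L^2},\qquad0\leq t\leq T .
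\]
\end{prop}

\begin{proof}
Let $\delta g=\tilde g-g$. We test the equation of $\tilde g$ against $h$, and use $\int\tilde g\,\partial_th=\int\tilde h\,\partial_tg$. This gives
\[
\frac d{dt}\int\tilde gh=\int\tilde h\,\nabla^\perp\delta\chi\cdot\nabla h-\int\big(h\,\dd_*\cdot\nabla\tilde\chi+\tilde h\,\dd_*\cdot\nabla\chi\big).
\]
Now $W(\delta g)=W(\tilde g)+W(g)-\int\tilde gh$ and $\int h\,\nabla^\perp\delta\chi\cdot\nabla h=0$. With \eqref{balance} and \eqref{ineq}, we obtain
\[
W(\delta g(t))\leq W(\delta g(0))-\int_0^t\!\!\int\delta h\,\big(\nabla^\perp\delta\chi\cdot\nabla h+\dd_*\cdot\nabla\delta\chi\big).
\]
We conclude by \eqref{chiL2}, \eqref{bilinear} and Gronwall's lemma.
\end{proof}

\section{Construction of an approximate solution}\label{sec:approx}

The delay in \eqref{delay} plays the role of the frozen field of \cite{CDPS}, a device which is credited there to Temam. It makes each time step linear and leaves \eqref{balance} unchanged.

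On the interval $[j\ep,(j+1)\ep]$ the field $u$ is known from the previous step, and it vanishes for $j=0$. It is continuous in time, and \eqref{chi1} gives $|\partial_z^n\partial_x^\alpha u|\leq K\jx^{n+1}$ on $\Omega$. In this section $K$ may depend on $\ep$ and $j$. Let $\mathcal U(t,t')$ be the solution operator of $\partial_t+v\partial_z+(\dd+u)\cdot\nabla$, defined by characteristics. It preserves \eqref{BC} because $\det\Sigma=1$. The topology of $\cX$ is given by the norms
\[
\|f\|_{m,p}=\sum_{n\leq m}\big\|\,\|\partial_z^nf\|_{W^{m-n,4}}\big\|_p .
\]
We apply Lemma \ref{transport} to $\partial_z^n\mathcal Uf$ for $n=0,\dots,m$ in turn. The $z$-derivatives of $\dd+u$ occur only in source terms, where they multiply quantities already estimated, so they contribute only powers of $\jx$. Together with \eqref{smoothing}, this gives, for some $N$ depending on $m$,
\[
\|\mathcal U(t,t')f\|_{m,p}\leq K\|e^{N\jx}f\|_{m,p},\qquad\|e^{N\jx}\cR_uG\|_{m,p}\leq K\|G\|_{m,p}.
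\]
The Picard iterates of the linear Volterra equation
\[
G(t)=\mathcal U(t,j\ep)G(j\ep)+\int_{j\ep}^t\mathcal U(t,t')\,\cR_{u(t')}G(t')\,dt'
\]
therefore converge in every one of these norms, uniformly on the whole interval. The limit solves \eqref{eqG}, and so is $C^1$ with values in $\cX$. Then $g^\ep=\cT^{-1}G$ solves \eqref{lin}. Its imaginary part solves the same real equation with zero initial datum, and vanishes by Proposition \ref{energy}. Induction on $j$ defines $g^\ep$ for all times.

\appendix

\section{Uniform bound on the inverse dielectric matrix}\label{ap:D}

Consider sequences $(b_k)_{k\neq0}$, acting as Fourier multipliers that annihilate constants. Let $\mathfrak M$ be the Banach algebra of those that satisfy
\[
\|bf\|_{L^q}\leq C\|f\|_{L^q}\quad\big(q=\tfrac43,2,4\big),\qquad\|\Delta_jbf\|_{L^\infty}\leq C\|\Delta_jf\|_{L^\infty}\quad(j\geq0),
\]
normed by the best constant. It contains the translations $e^{ik\cdot y}$, with bounded norm. It contains the smooth homogeneous functions of degree at most $0$, by the Mikhlin theorem and the dyadic multiplier estimate \cite[Lemma 2.2]{BCD}. It also contains $\ell^2$, since $L^2(\T^2)\subset L^1(\T^2)$.

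We say that $b_k(z)$ has \emph{order} $d\in\Z$ if, for each $n\geq0$, $|k|^{-d-n}\partial_z^nb$ is bounded in $\mathfrak M$ on $[0,2\pi]$. Orders add under multiplication, and a multiplier of order $d$ maps $W^{m+d,q}$ to $W^{m,q}$.

\begin{lemma}\label{dielectric}
The vector $\J$ has order $0$, with $\|\,|k|^{-n}\partial_z^n\J\|_{\mathfrak M}\leq C\jx^{n+1}$. The matrix $D(c)$ is invertible on both closed half-planes, and $D(c)^{-1}$ has order $-2$, uniformly in $c$.
\end{lemma}

\begin{proof}
Let $\omega=(\cos\theta,\sin\theta)$. The first statement follows from
\[
J_0=\frac1{2\pi}\int_0^{2\pi}e^{i\varrho_sw\,\omega\cdot\Theta k}\,d\theta,\qquad
J_1=\frac1{2\pi i}\int_0^{2\pi}\frac{\omega\cdot\Theta k}{|\Theta k|}\,e^{i\varrho_sw\,\omega\cdot\Theta k}\,d\theta .
\]
Each entry of $\cC(v\J\otimes\J)$ is thus a finite sum of multipliers of order $0$ times Cauchy integrals of fixed Schwartz functions of $v$. Hence $D$ is continuous on each closed half-plane and tends to the invertible matrix $E-\Gamma$ at infinity. Moreover $D-|k|_z^2E_0$ has order $0$ uniformly in $c$, where $E_0=\mathrm{diag}(\lambda^2,-1,-1)$.

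Suppose that $D(c)\Phi=0$ with $\Phi=(\phi,A_\parallel,A_\perp)\in\mathbb C^3$. If $c=0$, then $D=E$ and $\Phi=0$.

If $c\notin\R$, put $h=-\frac c{v-c}\J\cdot\Phi$ and $g=h-\J\cdot\Phi$. Then $E\Phi=\int\J h\,d\mu$ and $cg=vh$. Thus $c\int g\bar h\,d\mu$ is real. By \eqref{coercive}, $\int g\bar h\,d\mu$ is real and positive unless $h=0$. So $h=0$ and $\Phi=0$.

If $c\in\R\setminus\{0\}$, then
\[
0=\mathrm{Im}\big(\bar\Phi\cdot D^\pm(c)\Phi\big)=\pm\pi c\int|\J\cdot\Phi|^2\,d\mu_c .
\]
So $\J\cdot\Phi$ vanishes at $v=c$ for all $(s,w)$. Letting $w\to0$ gives $\phi=\sigma cA_\parallel$, and then $\sigma wJ_1A_\perp\equiv0$. Hence $\J\cdot\Phi=J_0\,\phi\,(c-v)/c$ on $\Xi$, and the equation becomes $E\Phi=\phi\int J_0\J\,d\mu$. Its first row is $(\lambda^2|k|_z^2+\kappa-\int J_0^2d\mu)\phi=0$. By \eqref{hyp}, $\phi=0$, and so $\Phi=0$.

We now use compactness in $(z,c)$ for bounded $k$, and a Neumann series for large $k$. This gives $D^{-1}=|k|_z^{-2}E_0^{-1}+O(|k|^{-4})$ uniformly. Since $|k|^{-2}\in\ell^2$, the family $|k|^2D^{-1}$ is bounded in $\mathfrak M$. The bounds on the derivatives follow from $\partial_zD^{-1}=-D^{-1}(\partial_zD)D^{-1}$, because $D$ has order $2$.
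\end{proof}

\section{Transport across the magnetic field}\label{ap:transport}

Let $\mathsf l(r)=\ln(e+1/r)$. We view functions on $\T^2$ as periodic functions on $\R^2$ and set
\[
\|f\|_\cY=\|f\|_{L^\infty}+\sup_{x\neq x'}\mathsf l(|x-x'|)^2\,|f(x)-f(x')| .
\]
The kernel of $\Delta_j$ has mean zero. Splitting the convolution at distance $2^{-j/2}$ gives $\|\Delta_jf\|_{L^\infty}\leq C(1+j)^{-2}\|f\|_\cY$, so that
\begin{equation}\label{dini}
\sum_j\|\Delta_jf\|_{L^\infty}\leq C\|f\|_\cY .
\end{equation}
The propagation of such moduli of continuity by log-Lipschitz flows is known from the theory of the Euler equations \cite{Yud,CJ}.

\begin{lemma}\label{transport}
Let $f$ be smooth in $(x,z)$, satisfy \eqref{BC}, and solve $(\partial_t+v\partial_z+(\dd+u)\cdot\nabla)f=F$ on $[0,T]$. Write $y^\sharp(t)=y(t,z+vt,\xi)$. Then
\[
\|f\|_X^\sharp(t)\leq\Lambda\Big(\|f\|_X^\sharp(0)+\int_0^t\|F\|_X^\sharp\,dt'\Big).
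\]
Here $\Lambda=1$ (and we set $L=0$) if $X=L^q$, $1\leq q\leq\infty$. In the following three cases $\Lambda=\exp\big(C_T\jx+C\int_0^TL^\sharp dt\big)$:
\[
\begin{array}{ll}
X=\cY,&L=\sup_j\|\Delta_j\nabla u\|_{L^\infty},\\[1mm]
X=W^{1,4},&L=\|\nabla u\|_{L^\infty},\\[1mm]
X=W^{m,4}\ \ (m\geq2),\quad&L=\|u\|_{W^{m,4}}.
\end{array}
\]
\end{lemma}

\begin{proof}
Along a line, $f$ solves a transport equation on $\T^2$ with a divergence free field, and $\dd$ does not depend on $x$. The line crosses $2\pi\Z$ at most $1+|v|T$ times. Each crossing composes $f$ with $\Sigma^{\pm1}$, which is an isometry of $L^q$ and is bounded on the other spaces. This settles $L^q$ and accounts for the term $C_T\jx$.

For $X=\cY$, we use the classical bound $|u(x)-u(x')|\leq CL\,r\,\mathsf l(r)$, where $r=|x-x'|$ \cite[Ch.~2]{BCD}. Since $|\mathsf l'(r)|\leq1/r$, the distance between two characteristics satisfies $|\frac d{dt}\mathsf l(r)|\leq CL\,\mathsf l(r)$. Along them, the quantity $\zeta=\mathsf l(r)^2|f(x)-f(x')|$ therefore obeys $\dot\zeta\leq CL\zeta+\|F\|_\cY$.

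For the Sobolev spaces, we differentiate the equation and bound $\partial^\beta u\cdot\nabla\partial^{\alpha-\beta}f$ in $L^4$, for $1\leq|\beta|\leq|\alpha|\leq m$. We put $\partial^\beta u$ in $L^\infty$, except when $|\beta|=m\geq2$, in which case we put $\nabla f$ in $L^\infty$. Gronwall's lemma concludes in all cases.
\end{proof}

\section{Kinetic averaging lemma}\label{ap:kal}

The first estimate below is a form of the averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS}.

\begin{lemma}\label{averaging}
Let $y(z,\xi)\geq0$ and $\bar U(t,z)=\int\jx\,y(z-vt,\xi)\,d\mu$. For every interval $I$ of length at most $1$,
\[
\int_I\|\bar U\|_*\,dt\leq C|I|^{1/2}\|y\|_2,\qquad
\sup_{z_0,v_0}\int_I\bar U(t,z_0+v_0t)\,dt\leq C\|y\|_4,\qquad
\sup_t\int_\T\bar U\,dz\leq C\|y\|_2 .
\]
\end{lemma}

\begin{proof}
The Fourier coefficients in $z$ satisfy $\bar U_l(t)=\int e^{-ilvt}[\jx y_l](v)\,dv$, and $|[\jx y_l]|^2\leq C[|y_l|^2]$. For $l\neq0$, Plancherel's theorem in $t$ gives $|l|\int_\R|\bar U_l|^2dt\leq C\|y_l\|_{L^2(\Xi)}^2$. Also $|\bar U_0|\leq C\|y\|_2$, which is the third estimate. Hence $\int_I\|\bar U\|_{H^{1/2}(\T)}^2dt\leq C\|y\|_2^2$. For $\ell>2$, the Hausdorff--Young and H\"older inequalities give
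\[
\|\bar U\|_{L^\ell}\leq C\Big(\sum_l(1+|l|)^{-\frac\ell{\ell-2}}\Big)^{\frac{\ell-2}{2\ell}}\|\bar U\|_{H^{1/2}}\leq C\sqrt\ell\,\|\bar U\|_{H^{1/2}} .
\]
The first estimate follows. For the second one, a change of variables gives
\[
\int_Iy(z_0+(v_0-v)t,\xi)\,dt\leq C\big(1+|v-v_0|^{-1}\big)^{1/4}\|y(\cdot,\xi)\|_{L^4(\T)} .
\]
We conclude by H\"older's inequality in $\xi$, since $|v-v_0|^{-1/3}$ is locally integrable.
\end{proof}

\section{A Gronwall lemma with loss of integrability}\label{ap:gronwall}

The following iteration in a scale of spaces is of Ovsyannikov type \cite{Ov}. The exponent $2$ of $\cN$ in the conclusion is what makes the proof of Proposition \ref{critical} close.

\begin{lemma}\label{gronwall}
Let $p\geq2$, let $\nu\geq0$ be integrable on $[t_0,t_1]$ with integral $\cN$, and let $\eta\geq0$ be bounded and measurable on $[t_0,t_1]\times[p,2p]$. Assume that
\[
\eta(t,p_1)\leq K_0+\Big(\frac1{p_1}-\frac1{p_2}\Big)^{-1/2}\int_{t_0}^t\nu(t')\,\eta(t',p_2)\,dt'\qquad\text{for }p\leq p_1<p_2\leq2p .
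\]
Then $\eta(t,p)\leq2K_0\exp\big(C_p(1+\cN^2)\big)$, where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $R=1+\cN^2$ and $\delta_j=\frac{\sqrt R}{6p}\max(R,j)^{-3/2}$ for $j\geq1$. This sequence is nonincreasing, and comparison with an integral gives $\sum\delta_j\leq\frac1{2p}$. We may therefore iterate the hypothesis, lowering the inverse of the exponent by $\delta_j$ at step $j$. For every $J$, this gives
\[
\eta(t,p)\leq K_0\sum_{j<J}\beta_j+\beta_J\sup\eta,\qquad\beta_j=\frac{\cN^j}{j!}\prod_{i=1}^j\delta_i^{-1/2}.
\]
Let $B=2e\sqrt{6p}$. We use $j!\geq(j/e)^j$, $\cN\leq\sqrt R$ and $(\theta/j)^j\leq e^\theta$ to get, for $j\geq1$,
\[
2^j\beta_j\leq\Big(\frac{BR^{1/4}\max(R,j)^{3/4}}j\Big)^j
=\max\Big\{\Big(\frac{BR}j\Big)^j,\Big(\frac{B^4R}j\Big)^{j/4}\Big\}\leq e^{B^4R}.
\]
It remains to let $J\to\infty$.
\end{proof}

\end{document}
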